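\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\bR{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}

\begin{document}

\title{The Stochastic Wave Equation with Fractional Noise in a Rough Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the equation $u_{tt}={\rm div}(A\nabla u)+\dot W$ on $\bR^d$, where $A$ is only bounded, measurable and uniformly elliptic. The Gaussian noise is homogeneous in space and fractional in time, with index $H\in(0,1)$. We prove that the condition found by Balan and Tudor for $A=I$ is necessary and sufficient for a locally square-integrable solution, in every medium and every dimension. Existence at every point is more delicate. For $H>1/2$ and a radially non-increasing spectral density, their theorem holds in full for {\em every} $A$ if $d\le4$, and fails for the {\em typical} continuous $A$ if $d\ge5$. For a general spatial covariance, we identify the critical dimension.
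\end{abstract}

\section{Introduction}

A random field solution of an s.p.d.e. assigns a square-integrable random variable to each point of space-time. This point of view goes back to Walsh \cite{walsh}. Dalang \cite{dalang} developed it for Gaussian noises which are white in time and homogeneous in space. For the linear wave equation, he showed that a solution exists exactly when the spectral measure $\mu$ of the noise integrates $(1+|\xi|^2)^{-1}$.

Balan and Tudor \cite{BT} considered a noise with formal covariance
$$E[\dot W(t,x)\dot W(s,y)]=H(2H-1)|t-s|^{2H-2}f(x-y),$$
where $H>1/2$ and $f\ge0$ is the Fourier transform of $\mu$. By their Theorem 3.1, the equation $u_{tt}=\Delta u+\dot W$ has a random field solution if and only if
\begin{equation}\label{BT}
\int_{\bR^d}\left(\frac{1}{1+|\xi|^2}\right)^{H+1/2}\mu(d\xi)<\infty .
\end{equation}
The solution is then $L^2(\Omega)$-continuous, and
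\begin{equation}\label{moments}
\sup_{t\in[0,T]}\sup_{x\in\bR^d}E|u(t,x)|^p<\infty\quad\mbox{for all }p\ge2,\ T>0 .
\end{equation}

This criterion has since been extended to more general temporal covariances, including $H<1/2$ \cite{balan}, to fractional Brownian fields which are rough in space \cite{LHW}, to multiplicative noise in dimensions $d\le3$ \cite{CDST}, and to fractional operators \cite{CLX}. In all these works the operator is translation invariant, and the Fourier transform of its fundamental solution is explicit.

The closest work on variable coefficients is that of Ascanelli and S\"u\ss\ \cite{AS}. They give a sufficient condition for a noise which is white in time, and they use Fourier integral operators, which require coefficients that are smooth in space. For parabolic equations, variable coefficients can be handled by a Gaussian bound on the fundamental solution, as observed in \cite[Section 4]{BT}. The wave kernel has no such bound.

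In this article we assume no regularity at all. We consider
\begin{equation}\label{wave}
\frac{\partial^2u}{\partial t^2}={\rm div}(A(x)\nabla u)+\dot W,\qquad u(0,\cdot)=\frac{\partial u}{\partial t}(0,\cdot)=0,
\end{equation}
for $H\in(0,1)$. The {\em medium} $A$ is a measurable field of real symmetric matrices with $kI\le A\le KI$, for some constants $0<k\le K$.

Our first result is that, for every $A$, every $d$ and every $f\ge0$, condition (\ref{BT}) is necessary and sufficient for the existence of a locally square-integrable solution. Under this condition, $u(t,x)$ exists for almost every $x$. When $A=I$ the law of $u(t,x)$ does not depend on $x$, and we recover the criterion of \cite{BT}.

One would like to have ``every $x$'' here, together with (\ref{moments}) and continuity. This turns out to depend on the dimension. Let
$$m(R)=\sup_{|\xi|\ge R}\mu(B(\xi,1)),\qquad
\sigma(\mu)=\sup\Big\{\sigma\ge0:\ \sup_{R\ge1}R^{\sigma}m(R)<\infty\Big\}.$$
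We show that all the conclusions of \cite{BT} hold in every medium, provided that
\begin{equation}\label{cond}
d<3+2H\qquad\mbox{and}\qquad\int_1^\infty R^{d-2-2H}m(R)\,dR<\infty .
\end{equation}
If $\mu$ has a radially non-increasing density, the integral condition is just (\ref{BT}). For general $\mu$, (\ref{cond}) holds whenever $d<d_c$, where
$$d_c=1+2H+\min\{\sigma(\mu),2\}.$$
This threshold is sharp. If $d>d_c$ and the noise is not constant in space, then in the typical continuous medium the solution exists only on a meagre set of points. In particular, for $d\ge5$ no amount of spatial smoothness of the noise guarantees a random field solution.

We do not decide, in general, the case in which $d=d_c$ and (\ref{cond}) fails. For radially non-increasing densities, the only case left open is $d=4$, $H=1/2$, which lies outside the range of \cite{BT}.

The positive results rest on the spectral theorem, finite propagation speed and heat kernel bounds. The use of $f\ge0$ to control a Hilbert--Schmidt norm is familiar from \cite{PZ}. The negative result combines two devices. The first is an embedded eigenvalue of von Neumann--Wigner type \cite{NW}, which concentrates a spherical wave at the origin. We build it in Pr\"ufer variables (see e.g. \cite{KLS}) and analyse it in the spirit of \cite{JL}. The second is a volume-preserving change of variables, as in transformation optics \cite{GKLU}, which converts a plane wave of the noise into that spherical wave. The concentration of waves by rough coefficients is well known in deterministic problems; see \cite{davies,CZ}.

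Section 2 introduces the noise, the operator and the notion of solution. Section 3 contains the existence theorem (Theorem \ref{main}), and Section 4 shows that it is sharp (Theorem \ref{sharp}). Appendix A collects the estimates in the time variable. Appendix B constructs the embedded eigenvalue.

\section{The Basics}

We write $e_\xi(y)=e^{i\xi\cdot y}$ and $\cF\varphi(\xi)=\int e_{-\xi}\varphi$. The norm and inner product of $L^2(\bR^d)$ are $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$. The letters $c,C$ denote positive constants which may change from line to line.

Let $\mu$ be a symmetric non-negative tempered measure on $\bR^d$ whose Fourier transform $f$ is a non-negative function, or more generally a non-negative measure. Let $q_r$ be the Gaussian density with $\cF q_r(\xi)=e^{-r|\xi|^2}$. Then
\begin{equation}\label{pos}
f_r(y):=\int e^{i\xi\cdot y}e^{-r|\xi|^2}\mu(d\xi)=(f*q_r)(y)\ge0 .
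\end{equation}
Since $\int e^{-|\eta-\xi|^2}\mu(d\eta)=\int e_{-\xi}\,q_1\,df\le f_1(0)$, the function $m$ is bounded.

For functions of time, let $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$ and
$$\|g\|_{\cH}^2=c_H\int_\bR|\cF g(\tau)|^2|\tau|^{1-2H}d\tau,\qquad
\|g\|_{\cH'}^2=\int_\bR|\cF g(\tau)|^2|\tau|^{2H-1}d\tau .$$
By Plancherel's identity,
\begin{equation}\label{dual}
\Big|\int g\,\overline{\psi}\,ds\Big|\le C\|g\|_{\cH}\|\psi\|_{\cH'} .
\end{equation}
The noise $W$ is the isonormal Gaussian process on the completion $\cH\cP$ of $C_0^\infty(\bR^{1+d})$ for the norm
$$\|\varphi\|_{\cH\cP}^2=c_H\int_{\bR^d}\int_\bR|\cF\varphi(\tau,\xi)|^2|\tau|^{1-2H}d\tau\,\mu(d\xi).$$
For $H>1/2$ this is the noise of \cite{BT}. By mollification, $\cH\cP$ contains every compactly supported integrable function for which this norm is finite.

Let $\cL=-{\rm div}(A\nabla)$ be the self-adjoint operator associated with the form $\int A\nabla v\cdot\nabla v$ on $H^1(\bR^d)$. Put $\Lambda=\sqrt{\cL}$ and $S(s)=\sin(s\Lambda)/\Lambda$. Since inversion reverses the order of positive forms, for any $R>0$ we have
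\begin{equation}\label{forms}
(1-K\Delta/R^2)^{-1}\le(1+\cL/R^2)^{-1}\le(1-k\Delta/R^2)^{-1}.
\end{equation}
We use two classical facts.

\medskip
\noindent(P1) {\em Heat kernel bounds} \cite{nash,aronson}. The semigroup $e^{-r\cL}$ has a continuous symmetric kernel $p_r$, with
$$0\le p_r(x,y)\le Cq_{C_1r}(x-y),\qquad |p_r(x,y)-p_r(x',y)|\le Cr^{-d/2}\big(|x-x'|/\sqrt r\big)^{\beta}.$$
The constants $C,C_1,\beta>0$ depend only on $d,k,K$.

\medskip
\noindent(P2) {\em Finite propagation speed}, a consequence of the local energy inequality (see e.g. \cite{sikora}). If $A\le v^2I$ on $B(x,r)$, then the restriction of $\cos(s\Lambda)h$ to $B(x,r-v|s|)$ depends only on the restrictions of $A$ and $h$ to $B(x,r)$. It equals $1$ if $h=1$ on $B(x,r)$.

\medskip
By (P2), $S(s)$ enlarges supports by at most $\sqrt K|s|$. If $\Psi$ is an even Schwartz function and $\cF\Psi$ is supported in $[-r,r]$, then $\Psi(\Lambda)$ enlarges supports by at most $\sqrt K r$. These operators therefore act on $L^2_{loc}$, and in particular on $e_\xi$.

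By (P1), $(1+\cL)^{-d}$ has a kernel
$$G_x=\frac{1}{\Gamma(d)}\int_0^\infty r^{d-1}e^{-r}p_r(x,\cdot)\,dr .$$
The map $x\mapsto G_x\in L^2$ is bounded and uniformly continuous, with bounds depending only on $d,k,K$. For a bounded, rapidly decreasing $\Psi$, we set $\Psi(\Lambda)\delta_x=\Psi(\Lambda)(1+\cL)^dG_x$. This is the kernel of $\Psi(\Lambda)$ at $x$. By the spectral theorem, there is a measure $\rho_x$ on $[0,\infty)$ such that
\begin{equation}\label{weyl}
\|\Psi(\Lambda)\delta_x\|_2^2=\int|\Psi|^2d\rho_x,\qquad \rho_x([0,R])\le CR^d .
\end{equation}
The inequality follows from $\int e^{-r\lambda^2}\rho_x(d\lambda)=p_r(x,x)$, with $r=R^{-2}$.

The fundamental solution $S(s)\delta_x$ need not be a distribution, so we define the solution by regularization. Fix a real even Schwartz function $\Theta$ such that $\Theta(0)=1$ and $\cF\Theta$ is supported in $[-1,1]$. Any such function will do. For $0<\eps\le1$, let $\Theta_\eps(\lambda)=\Theta(\eps\lambda)$ and
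$$g^\eps_{tx}(s,\cdot)=1_{[0,t]}(s)\,S(t-s)\Theta_\eps(\Lambda)\delta_x,\qquad u_\eps(t,x)=W(g^\eps_{tx}).$$
We say that {\em the solution of (\ref{wave}) exists at $(t,x)$} if $u_\eps(t,x)$ converges in $L^2(\Omega)$ as $\eps\to0$. The limit is denoted by $u(t,x)$. For $A=I$, Fatou's lemma and dominated convergence show that this is the definition used in \cite{BT}.

To justify the definition of $u_\eps$, we introduce the bounded non-increasing function
$$w(r)=m(r/2)+(1+r)^{-2}.$$

\begin{lemma}\label{local}
If $\varphi\in L^2(\bR^d)$ is supported in a ball of radius $r_0$, then
$$\int|\cF\varphi|^2d\mu\le C\int|\cF\varphi(\xi)|^2w(|\xi|)\,d\xi\le C\|\varphi\|_2^2,$$
where the constants depend only on $r_0$ and $\mu$.
\end{lemma}

\noindent{\bf Proof:} Take $\chi\in C_0^\infty$ equal to $1$ on the ball. From $\varphi=\chi\varphi$ we get $|\cF\varphi|^2\le C|\cF\varphi|^2*|\cF\chi|$. Moreover,
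$$\int|\cF\chi(\eta-\xi)|\,\mu(d\eta)\le C\int\frac{\mu(B(\eta,1))}{(1+|\eta-\xi|)^{d+2}}\,d\eta\le Cw(|\xi|),$$
as one sees by separating the regions $|\eta|\ge|\xi|/2$ and $|\eta|<|\xi|/2$. $\Box$

\medskip
Let
$$Y_{t,\tau}(\lambda)=\int_0^te^{-i\tau s}\frac{\sin((t-s)\lambda)}{\lambda}\,ds,\qquad
N_t(\lambda)=c_H\int_\bR|Y_{t,\tau}(\lambda)|^2|\tau|^{1-2H}d\tau .$$
The Fourier transform of $g^\eps_{tx}$ in time is $(Y_{t,\tau}\Theta_\eps)(\Lambda)\delta_x$. For $t\le T$, this function is supported in $B(x,\sqrt K(T+1))$ and depends continuously on $(t,x)$ in $L^2$. By (\ref{weyl}) and Lemma \ref{time}, its norm is at most $C\eps^{-d/2}(1+|\tau|)^{-1}$. Lemma \ref{local} and dominated convergence now show that $g^\eps_{tx}\in\cH\cP$, and that $u_\eps$ is $L^2(\Omega)$-continuous.

By the symmetry of $\mu$ and a reversal of time,
\begin{align}
V_\eps(t,x):=E|u_\eps(t,x)|^2
&=c_H\iint\big|(Y_{t,\tau}\Theta_\eps)(\Lambda)e_\xi(x)\big|^2|\tau|^{1-2H}d\tau\,\mu(d\xi)\label{var1}\\
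&=\int\big\|1_{[0,t]}(\cdot)\,S(\cdot)\Theta_\eps(\Lambda)e_\xi(x)\big\|_{\cH}^2\,\mu(d\xi).\label{var2}
\end{align}
The function
$$V^*(t,x)=\sup_{0<\eps\le1}V_\eps(t,x)$$
is lower semicontinuous. Since $V_\eps(t,x)\le C\eps^{-d}$, it is finite wherever the solution exists.

\section{The wave equation in an arbitrary medium}

Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge1$, $H\in(0,1)$, and let $A$ be any medium.

(a) Suppose that (\ref{BT}) holds. For each $t\ge0$, the solution of (\ref{wave}) exists at $(t,x)$ for almost every $x$, and $u_\eps(t,\cdot)\to u(t,\cdot)$ in $L^2(\Omega\times B)$ for every ball $B$. Moreover, for all $T>0$,
$$\sup_{t\le T}\sup_{z\in\bR^d}\int_{B(z,1)}E|u(t,x)|^2dx<\infty .$$

(b) Suppose that (\ref{BT}) fails. For each $t>0$ and every ball $B$, we have $\int_BV_\eps(t,x)dx\to\infty$ as $\eps\to0$. The set of $x$ such that the solution exists at $(t,x)$ is meagre.

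(c) Suppose that (\ref{cond}) holds. Then the solution exists at every point, satisfies (\ref{moments}), and is continuous from $\bR_+\times\bR^d$ into $L^2(\Omega)$.
\end{theorem}

\begin{corollary}\label{mono}
Let $d<3+2H$, and suppose that $\mu(d\xi)=w_0(|\xi|)d\xi$ with $w_0$ non-increasing. In any medium, the solution exists at every point if and only if (\ref{BT}) holds. It then satisfies (\ref{moments}) and is $L^2(\Omega)$-continuous.
\end{corollary}

Indeed, $m(R)\le Cw_0(R-1)$ for $R\ge2$, so that (\ref{BT}) implies (\ref{cond}). The converse statement is part (b).

\begin{example}
{\rm The Riesz and Bessel kernels of order $\alpha$ correspond to $w_0(r)=r^{-\alpha}$ and $w_0(r)=(1+r^2)^{-\alpha/2}$. If $H>1/2$ and $d\le4$, then in any medium the solution exists at every point if and only if $\alpha>d-2H-1$.}
\end{example}

\begin{example}
{\rm If $d=1$, or if $d=2$ and $H>1/2$, then (\ref{cond}) holds for every $f$, because $m$ is bounded.}
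\end{example}

\begin{example}\label{sheet}
{\rm For the fractional Brownian field with indices $H_i>1/2$, we have $\mu(d\xi)=c\prod_i|\xi_i|^{1-2H_i}d\xi$. Let $H_*=\min_iH_i$. Then $m(R)$ is comparable to $R^{1-2H_*}$ for $R\ge1$, and (\ref{cond}) reads $d<d_c=2H+2H_*$.}
\end{example}

\noindent{\bf Proof of Theorem \ref{main}:} (a) By Proposition \ref{prop-L2} below, $u_\eps(t,\cdot)$ converges to a limit $U$ in $L^2_{loc}(\bR^d;L^2(\Omega))$, and $U$ satisfies the stated bound. It remains to prove convergence at almost every point.

Let $\Theta_\eps(x,y)$ be the kernel of $\Theta_\eps(\Lambda)$. By (P2), it vanishes for $|x-y|>\sqrt K\eps$ and has integral $1$ in $y$. By (\ref{weyl}),
$$|\Theta_\eps(x,y)|^2\le\int|\Theta_\eps|\,d\rho_x\int|\Theta_\eps|\,d\rho_y\le C\eps^{-2d}.$$
We have $\Theta_\eps(\Lambda)u_{\eps'}(t,\cdot)=\Theta_{\eps'}(\Lambda)u_\eps(t,\cdot)$. Letting $\eps'\to0$ and using the continuity of $u_\eps$, we obtain
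$$u_\eps(t,x)=\int\Theta_\eps(x,y)U(y)\,dy\quad\mbox{for all }x.$$
Hence $u_\eps(t,x)\to U(x)$ at every Lebesgue point of the $L^2(\Omega)$-valued function $U$.

(b) The first claim follows from Proposition \ref{prop-nec}, since $\mu$ is locally finite. Consequently, each closed set $\{x:V^*(t,x)\le n\}$ has empty interior. This proves the second claim.

(c) By Proposition \ref{prop-point}, $u_\eps$ converges in $L^2(\Omega)$ uniformly on $[0,T]\times\bR^d$, and the limit has bounded variance there. Continuity is inherited from $u_\eps$. The bound (\ref{moments}) follows because $u(t,x)$ is Gaussian. $\Box$

\begin{proposition}\label{prop-L2}
Assume (\ref{BT}), and let $B$ be a ball of radius $1$ and $t\le T$. Then $u_\eps(t,\cdot)$ is Cauchy in $L^2(\Omega\times B)$ as $\eps\to0$. Its norm is bounded independently of $\eps$, $t$ and $B$.
\end{proposition}

\noindent{\bf Proof:} Let $\chi$ be the indicator function of the concentric ball of radius $1+\sqrt K(T+1)$. For $x\in B$, (P2) allows us to replace $e_\xi$ by $\chi e_\xi$ in (\ref{var1}). We then integrate over all $x\in\bR^d$ and use the spectral theorem:
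$$\int_BE|u_\eps(t,x)-u_{\eps'}(t,x)|^2dx\le\int\big\langle\big((\Theta_\eps-\Theta_{\eps'})^2N_t\big)(\Lambda)\chi e_\xi,\chi e_\xi\big\rangle\,\mu(d\xi).$$
The same inequality holds with $u_{\eps'}$ and $\Theta_{\eps'}$ deleted. By Lemma \ref{time} and dominated convergence, it suffices to bound
$$J=\int\big\langle(1+\cL)^{-H-1/2}\chi e_\xi,\chi e_\xi\big\rangle\,\mu(d\xi).$$
For $r,r'>0$, (\ref{pos}) and (P1) give
\begin{align*}
\int\langle e^{-r\cL}\chi e_\xi,\chi e_\xi\rangle e^{-r'|\xi|^2}\mu(d\xi)
&=\iint\chi(y)\chi(z)p_r(y,z)f_{r'}(y-z)\,dy\,dz\\
&\le Cf_{C_1r+r'}(0)\le C\int e^{-C_1r|\xi|^2}\mu(d\xi).
\end{align*}
Let $r'\to0$ by monotone convergence, and integrate against $r^{H-1/2}e^{-r}dr$. The result is
$$J\le C\int(1+C_1|\xi|^2)^{-H-1/2}\mu(d\xi)<\infty .\qquad\Box$$

\begin{proposition}\label{prop-nec}
For any $t>0$ and any ball $B$, there exist $c,R_0>0$ such that
$$\liminf_{\eps\to0}\int_BV_\eps(t,x)\,dx\ge c\int_{|\xi|\ge R_0}|\xi|^{-1-2H}\mu(d\xi).$$
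\end{proposition}

\noindent{\bf Proof:} Write $B=B(x_0,2r_0)$, and choose $t_0\in(0,t)$ with $3\sqrt Kt_0<r_0$. Take real functions $b\in C_0^\infty(B(x_0,r_0))$ and $\chi\in C_0^\infty(0,t_0)$ with $\int b=1$ and $\int\chi=2$. For $M\ge1/t_0$ and $|\xi|\ge1$, put
$$h=\Theta\Big(\frac{\Lambda}{M|\xi|}\Big)(be_\xi),\qquad v(s)=\chi(s)\cL S(s)h,\qquad Z(\lambda)=\frac12\int\chi(s)\cos(2s\lambda)\,ds .$$
The functions $h$, $v(s)$ and $Z(\Lambda)h$ are supported in $B$. Since $\int\chi(s)\sin^2(s\lambda)ds=1-Z(\lambda)$,
\begin{equation}\label{pairing}
\lim_{\eps\to0}\int\langle S(s)\Theta_\eps(\Lambda)e_\xi,v(s)\rangle\,ds=\langle e_\xi,h-Z(\Lambda)h\rangle .
\end{equation}

We have $\|\Lambda(be_\xi)\|_2\le\sqrt K\|\nabla(be_\xi)\|_2\le C|\xi|$ and $|1-\Theta(\lambda)|\le C\lambda$. Hence $\|h-be_\xi\|_2\le C/M$. As $Z$ is a Schwartz function, (\ref{forms}) gives
$$\|Z(\Lambda)h\|_2\le C\|(1-k\Delta)^{-1/2}(be_\xi)\|_2\le C/|\xi| .$$
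Finally, $\langle e_\xi,be_\xi\rangle=1$. We can therefore fix $M$ and $R_0$ so that (\ref{pairing}) has modulus at least $1/2$ whenever $|\xi|\ge R_0$.

On the other hand, by the spectral theorem and Lemma \ref{time},
$$\int\|v(\cdot)(x)\|_{\cH'}^2dx\le C\|(1+\Lambda)^{H+1/2}h\|_2^2\le C|\xi|^{2H+1}.$$
Using (\ref{dual}) and the Cauchy--Schwarz inequality in $x$, we conclude that
$$\liminf_{\eps\to0}\int_B\big\|1_{[0,t]}(\cdot)S(\cdot)\Theta_\eps(\Lambda)e_\xi(x)\big\|_\cH^2dx\ge c|\xi|^{-1-2H},\qquad|\xi|\ge R_0 .$$
The claim follows from (\ref{var2}) and Fatou's lemma. $\Box$

\begin{proposition}\label{prop-point}
Assume (\ref{cond}). Then $V_\eps$ is bounded on $[0,T]\times\bR^d$, independently of $\eps$, and $E|u_\eps-u_{\eps'}|^2\to0$ uniformly on this set as $\eps,\eps'\to0$.
\end{proposition}

\noindent{\bf Proof:} There is a finite measure $\nu$ on $[1,\infty]$ such that $\nu([r,\infty])=w(r)$ for almost all $r\ge1$. Thus $w(r)\le C\nu([r,\infty])$ for almost all $r\ge0$. By (\ref{forms}), for $R\in[1,\infty]$,
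$$\int_{|\xi|\le R}|\cF\varphi|^2d\xi\le C\langle(1+\cL/R^2)^{-1}\varphi,\varphi\rangle .$$
We integrate this against $\nu(dR)$ and use Lemma \ref{local}. For $\varphi$ supported in a ball of radius $\sqrt K(T+1)$, this gives
$$\int|\cF\varphi|^2d\mu\le C\langle\widetilde w(\Lambda)\varphi,\varphi\rangle,\qquad\mbox{where}\quad\widetilde w(\lambda)=\int\frac{\nu(dR)}{1+\lambda^2/R^2}.$$
Apply this to $\varphi=\big(Y_{t,\tau}(\Theta_\eps-\Theta_{\eps'})\big)(\Lambda)\delta_x$ and integrate in $\tau$. By Lemma \ref{time},
\begin{equation}\label{cauchy}
E|u_\eps(t,x)-u_{\eps'}(t,x)|^2\le C\int(\Theta_\eps-\Theta_{\eps'})^2F\,d\rho_x,\qquad F(\lambda)=\frac{\widetilde w(\lambda)}{(1+\lambda)^{1+2H}} .
\end{equation}
In the same way, $V_\eps(t,x)\le C\int F\,d\rho_x$.

Since $d<3+2H$, for $1\le R<\infty$ we have
$$\int_R^\infty\frac{R^2}{\lambda^2}\,\lambda^{d-2-2H}d\lambda=CR^{d-1-2H}\le C\int_0^R\frac{\lambda^{d-1}d\lambda}{(1+\lambda)^{1+2H}} .$$
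Hence, by Fubini's theorem and (\ref{cond}),
$$\int_0^\infty F(\lambda)\lambda^{d-1}d\lambda\le C\int_0^\infty\frac{\nu([\lambda,\infty])\,\lambda^{d-1}}{(1+\lambda)^{1+2H}}\,d\lambda<\infty .$$
The function $F$ is bounded and non-increasing, so $\sum_{j\ge0}2^{jd}F(2^j)<\infty$. By (\ref{weyl}), $\int F\,d\rho_x$ is bounded in $x$, and $\int_{\lambda>R}F\,d\rho_x\to0$ as $R\to\infty$, uniformly in $x$. Since $\Theta_\eps\to1$ uniformly on $[0,R]$, the right-hand side of (\ref{cauchy}) tends to $0$ uniformly. $\Box$

\section{The wave equation in a typical medium}

Let $\cM$ be the set of continuous media, with the supremum norm. It is an open subset of a Banach space, and hence a Baire space. A property holds in the {\em typical} medium if it holds on a dense $G_\delta$ subset of $\cM$. In particular, it then holds for some continuous media arbitrarily close to $I$.

\begin{theorem}\label{sharp}
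Suppose that $\mu$ is not concentrated at the origin and that
$$d>d_c=1+2H+\min\{\sigma(\mu),2\}.$$
Then, in the typical medium, the set of points at which the solution of (\ref{wave}) exists is meagre in $\bR_+\times\bR^d$.
\end{theorem}

Combining this with Corollary \ref{mono}, we obtain a complete answer in the range of \cite{BT}.

\begin{corollary}
Let $H>1/2$, and let $\mu\ne0$ have a radially non-increasing density. The solution exists at every point in every medium if and only if $d\le4$ and (\ref{BT}) holds.
\end{corollary}

\begin{example}
{\rm In Example \ref{sheet}, take $d=3$ and $H=H_1=H_2=H_3=0.7$. Then (\ref{BT}) holds, but $d_c=2.8$. In the typical medium, the solution exists on a set which has full measure and is meagre. Thus the assumption on the density cannot be dropped from Corollary \ref{mono}.}
\end{example}

\noindent{\bf Proof of Theorem \ref{sharp}:} We write $V^*(A;t,x)$ to display the medium. Fix $t>0$ and $x$.

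We first show that $A\mapsto V^*(A;t,x)$ is lower semicontinuous on $\cM$. Suppose that $A_n\to A$ uniformly. By comparison of the forms, $(1+\cL_n)^{-1}\to(1+\cL)^{-1}$ in operator norm. Hence $\Psi(\Lambda_n)h\to\Psi(\Lambda)h$ in $L^2$, for every Schwartz function $\Psi$ and every $h\in L^2$. The functions $\Psi(\Lambda_n)h$ are equicontinuous, by the uniform continuity of $x\mapsto G_x$, so they converge pointwise. By (P2), the integrand in (\ref{var1}) converges, and Fatou's lemma gives the claim.

Next, we show that the open set $\{A:V^*(A;t,x)>n\}$ is dense, for every $n$. Any $A\in\cM$ can be approximated by a medium which is constant near $x$. An affine change of variables reduces us to the case where $x=0$ and $A=I$ near $0$. It replaces $\mu$ by its image under an invertible linear map, which preserves the hypotheses. Note that $d\ge2$. We apply Proposition \ref{prop-lower} below, with $\gamma$ small and $\kappa$ arbitrarily small.

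If $d>3+2H$, we fix $\xi_0\ne0$ in the support of $\mu$ and let $\lambda\to\infty$. Otherwise, $\sigma(\mu)<d-1-2H-2\gamma$ for small $\gamma$. Then $|\xi_0|^{d-1-2H-2\gamma}\mu(B(\xi_0,1))$ tends to infinity along a sequence $|\xi_0|\to\infty$, and we take $\lambda=|\xi_0|$. In both cases the right-hand side of (\ref{lower}) tends to infinity. This proves density.

By Baire's theorem, in the typical medium $V^*=\infty$ on a prescribed countable dense subset of $(0,\infty)\times\bR^d$. Since $V^*$ is lower semicontinuous in $(t,x)$, the set $\{V^*<\infty\}$ is meagre. $\Box$

\begin{proposition}\label{prop-lower}
Let $d\ge2$, $\gamma,\kappa\in(0,1/2)$ and $0<\ell\le t$. Let $A\in\cM$ be equal to $I$ on $B(0,3\ell)$. There exist $c,\delta,\lambda_0>0$ with the following property. Whenever $\lambda\ge\lambda_0$ and $0<|\xi_0|\le\lambda$, there is a medium $\widetilde A\in\cM$ such that $\sup|\widetilde A-A|\le\kappa$ and
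\begin{equation}\label{lower}
V^*(\widetilde A;t,0)\ge c\,|\xi_0|^2\lambda^{d-3-2H-2\gamma}\,\mu(B_0),\qquad B_0=B\big(\xi_0,\min\{1,\delta|\xi_0|\}\big).
\end{equation}
\end{proposition}

\noindent{\bf Proof:} We construct two media, and show that one of them satisfies (\ref{lower}). Let $a,\phi,\vartheta_0,\cL_*$ be given by Lemma \ref{reson}, with $|a-1|\le\kappa/2$. Let $\chi$ and $\Psi_T$ be as in Lemma \ref{response}. We will choose a small $\delta$, then a small $\ell_1\le\ell$, and finally a large $\lambda_0$. Put $T=\lambda\ell$ and $R=\lambda\ell_1$, and assume that $R\ge1$.

\medskip
{\em Step 1. The two media.} Take $\chi_1\in C_0^\infty(B(0,3\ell))$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $B(0,2\ell)$. Let
$$A^0(y)=A(y)+\chi_1(y)\big(a(\lambda|y|)-1\big)I .$$
Choose an orthonormal basis $({\bf e}_i)$ such that $\xi_0=|\xi_0|{\bf e}_1$. Let $b\ge0$ be a fixed non-zero function in $C_0^\infty(B({\bf e}_2,1/2))$. Define
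$$\zeta(y)=\lambda|y|+\vartheta_0-\xi_0\cdot y,\qquad
\Upsilon(y)=\frac{\delta}{\lambda^2}\,b(y/\ell_1)\sin\zeta(y),\qquad
X=(\partial_2\Upsilon,-\partial_1\Upsilon,0,\dots,0).$$
The vector field $X$ has zero divergence and is supported in $U=B(\ell_1{\bf e}_2,\ell_1/2)$. It satisfies $|X|\le C\delta/\lambda$ and $|DX|\le C\delta$, where $C$ depends only on $d$. Its time-one flow $\Phi$ therefore preserves volume, is the identity outside $U$, and satisfies
$$|D\Phi-I|\le C\delta,\qquad|\Phi(y)-y-X(y)|\le C\delta^2/\lambda .$$
Define $A^1$ by
$$A^1(\Phi(y))=D\Phi(y)A^0(y)D\Phi(y)^{\top}.$$
For small $\delta$, both $A^0$ and $A^1$ are within $\kappa$ of $A$. The map $v\mapsto v\circ\Phi$ is unitary and carries the form of $A^1$ to that of $A^0$. With the obvious notation,
\begin{equation}\label{conj}
(\Psi(\Lambda_1)v)\circ\Phi=\Psi(\Lambda_0)(v\circ\Phi).
\end{equation}

\medskip
{\em Step 2. Reduction to one frequency in time.} Let $\psi(s)=\chi(s/\ell)\sin(\lambda s)$, and
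$$\Psi(v)=\int\psi(s)\frac{\sin(sv)}{v}\,ds=\frac{\ell}{\lambda}\Psi_T(v/\lambda),\qquad J_j(\xi)=\Psi(\Lambda_j)e_\xi(0),\quad j=0,1 .$$
Here $\Psi$ is an even Schwartz function, and $\cF\Psi$ is supported in $[-\ell,\ell]$. We have
$$J_j(\xi)=\lim_{\eps\to0}\int\psi(s)\,S_j(s)\Theta_\eps(\Lambda_j)e_\xi(0)\,ds .$$
The function $\psi$ is supported in $(0,t)$, and $\|\psi\|_{\cH'}^2\le C\lambda^{2H-1}$ by Lemma \ref{time}. By (\ref{dual}), (\ref{var2}) and Fatou's lemma,
\begin{equation}\label{VJ}
V^*(A^j;t,0)\ge c\lambda^{1-2H}\int|J_j|^2d\mu .
\end{equation}

Let $h=e_\xi\circ\Phi-e_\xi$, which is supported in $U$. Since $\Phi(0)=0$, (\ref{conj}) gives $J_1(\xi)-J_0(\xi)=\Psi(\Lambda_0)h(0)$. By (P2), this value is unchanged if $A^0$ is replaced by $a(\lambda|y|)I$ on all of $\bR^d$. After a dilation,
\begin{equation}\label{diff}
J_1(\xi)-J_0(\xi)=\frac{\ell}{\lambda}\,\Psi_T(\sqrt{\cL_*})h_\lambda(0),\qquad h_\lambda=h(\cdot/\lambda).
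\end{equation}

\medskip
{\em Step 3. The function $h$ contains a spherical wave.} Let $\xi\in B_0$, and put $\alpha=\delta|\xi_0|/\lambda$. Recall that $|\xi|\le2|\xi_0|\le2\lambda$. On $U$, we have
\begin{align*}
h&=e_\xi\big(i\xi\cdot X+O(\delta\alpha)\big), & \xi\cdot X&=|\xi_0|X_1+O(\delta\alpha),\\
e_\xi&=e_{\xi_0}\big(1+O(\ell_1)\big), & |\xi_0|X_1&=\alpha\Big(b(y/\ell_1)\frac{y_2}{|y|}\cos\zeta+O(1/R)\Big).
\end{align*}
Hence, with constants depending only on $d$,
\begin{equation}\label{hexp}
h(y)=i\alpha\,e^{i\xi_0\cdot y}\Big(b(y/\ell_1)\frac{y_2}{|y|}\cos\zeta(y)+O(\delta+\ell_1+1/R)\Big),\qquad y\in U .
\end{equation}
In particular,
\begin{equation}\label{hnorm}
\|h_\lambda\|_2\le C\alpha R^{d/2}.
\end{equation}

We multiply (\ref{hexp}) by the asymptotic expression (\ref{asym}) for $\phi(\lambda y)$, and use
$$2\cos\zeta(y)\cos(\lambda|y|+\vartheta_0)=\cos(\xi_0\cdot y)+\cos(2\lambda|y|+2\vartheta_0-\xi_0\cdot y).$$
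The last term produces phases whose derivative in $y_2$ has modulus $2\lambda y_2/|y|\ge c\lambda$ on $U$. One integration by parts shows that its relative contribution is $O(1/R)$. Put
$$b_1(z)=b(z)\,z_2\,|z|^{-1-d/2-\gamma}\ge0,\qquad\eta=\ell_1\xi_0 .$$
We obtain
$$\langle h_\lambda,\phi\rangle=\frac{ic_0}{2}\,\alpha R^{d/2-\gamma}\left[\int b_1(z)e^{i\eta\cdot z}\cos(\eta\cdot z)\,dz+O(\delta+\ell_1+1/R)\right],$$
where the implied constant does not depend on $\delta,\ell_1,\lambda,\xi_0,\xi$.

The real part of the integral is $\int b_1(z)\cos^2(\eta\cdot z)dz$. This is a positive continuous function of $\eta$, which tends to $\frac12\int b_1$ at infinity. It is therefore bounded below. We now fix $\delta$ small. For all small $\ell_1$ and large $R$,
\begin{equation}\label{overlap}
|\langle h_\lambda,\phi\rangle|\ge c_1\alpha R^{d/2-\gamma},
\end{equation}
where $c_1>0$ does not depend on $\ell_1$.

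\medskip
{\em Step 4. Conclusion.} By Lemma \ref{response}, (\ref{hnorm}) and (\ref{overlap}), for large $T$,
$$|\Psi_T(\sqrt{\cL_*})h_\lambda(0)|\ge\alpha R^{d/2-\gamma}\Big(\frac{c_1\phi(0)}{4}-C(\ell_1/\ell)^{\gamma}\Big).$$
Fix $\ell_1$ so small that the bracket is positive, and then take $\lambda_0$ large. By (\ref{diff}),
$$|J_1(\xi)-J_0(\xi)|\ge c\,|\xi_0|\,\lambda^{d/2-2-\gamma}\quad\mbox{for all }\xi\in B_0 .$$
In view of (\ref{VJ}), at least one of $A^0$ and $A^1$ satisfies (\ref{lower}). $\Box$

\appendix

\section{Some estimates in the time variable}

For $H>1/2$, the bound on $N_t$ below is Proposition 3.7 of \cite{BT}.

\begin{lemma}\label{time}
Let $0\le t\le T$, $\lambda\ge0$ and $\chi\in C_0^\infty(\bR)$. Then
$$|Y_{t,\tau}(\lambda)|\le\frac{C_T}{1+|\tau|},\qquad N_t(\lambda)\le\frac{C_T}{(1+\lambda)^{1+2H}},\qquad\|\chi\sin(\lambda\,\cdot)\|_{\cH'}^2\le C_\chi(1+\lambda)^{2H-1}.$$
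\end{lemma}

\noindent{\bf Proof:} The first bound follows by integration by parts, and it gives the second one for $\lambda\le1$. Writing the sine in terms of exponentials, we see that $\lambda|Y_{t,\tau}(\lambda)|$ and $|\cF(\chi\sin(\lambda\,\cdot))(\tau)|$ are both at most $C(1+||\tau|-\lambda|)^{-1}$. It remains to note that, for $|\beta|<1$,
$$\int_\bR\frac{|\tau|^\beta\,d\tau}{(1+||\tau|-\lambda|)^2}\le C(1+\lambda)^\beta .$$
This is clear for $\lambda\le1$. For $\lambda\ge1$, the region $\lambda/2\le|\tau|\le2\lambda$ contributes $O(\lambda^\beta)$, and its complement contributes $O(\lambda^{\beta-1})$. $\Box$

\section{A medium with an embedded eigenvalue}

In this appendix, $d\ge2$ and $\gamma\in(0,1/2)$.

\begin{lemma}\label{reson}
There is a smooth function $a$ on $[0,\infty)$, equal to $1$ near $0$ and uniformly as close to $1$ as we wish, such that $\cL_*=-{\rm div}(a(|y|)\nabla)$ has the following properties.

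(i) There is a real radial function $\phi$ with $\cL_*\phi=\phi$, $\|\phi\|_2=1$, $\phi(0)>0$, and
\begin{equation}\label{asym}
\phi(y)=c_0|y|^{-d/2-\gamma}\big(\cos(|y|+\vartheta_0)+O(1/|y|)\big),\qquad|y|\to\infty,
\end{equation}
for some $c_0>0$ and $\vartheta_0\in\bR$.

(ii) Every radial solution of $\cL_*v=v$ on $\bR^d\setminus\{0\}$ is $O(|y|^{1+\gamma-d/2})$ at infinity.
\end{lemma}

\noindent{\bf Proof:} The radial equation is $-(r^{d-1}av')'=r^{d-1}v$. Under the substitution $v=P\cos\vartheta$, $av'=-P\sin\vartheta$, it becomes
\begin{align*}
\vartheta'&=1+\Big(\frac1a-1\Big)\sin^2\vartheta-\frac{d-1}{2r}\sin2\vartheta,\\
\frac{P'}{P}&=-\frac12\Big(\frac1a-1\Big)\sin2\vartheta-\frac{d-1}{r}\sin^2\vartheta .
\end{align*}
Let $r_0$ be large. On $[0,r_0]$, take $a=1$, and let $\phi$ be a solution which is regular and positive at $0$. For $r\ge r_0$, continue its angle $\vartheta$ by solving the first equation with
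$$\frac1a-1=(2+4\gamma)\,\chi_0(r)\,\frac{\sin2\vartheta}{r}.$$
Here $\chi_0$ is smooth, takes values in $[0,1]$, vanishes for $r\le r_0$ and equals $1$ for $r\ge2r_0$. This defines a smooth function $a$ with $|1/a-1|\le4/r_0$. The second equation then determines $P$, and hence $\phi$.

We use the following averaging rule. If $\vartheta'=1+O(1/r)$, and $g$ is continuous and $2\pi$-periodic with mean $\bar g$, then
$$\int_1^rg(\vartheta(s))\,\frac{ds}{s}=\bar g\log r+{\rm const}+O(1/r).$$
To see this, write $g(\vartheta)-\bar g=(g_1(\vartheta))'+O(1/s)$, where $g_1$ is a periodic primitive of $g-\bar g$, and integrate by parts.

For $r\ge2r_0$, the quantity $r(\vartheta'-1)$ is an odd periodic function of $\vartheta$, so it has mean $0$. Also,
$$rP'/P=-(1+2\gamma)\sin^22\vartheta-(d-1)\sin^2\vartheta$$
has mean $-d/2-\gamma$. Hence $\vartheta=r+\vartheta_0+O(1/r)$ and $P=c\,r^{-d/2-\gamma}(1+O(1/r))$. Thus $\phi\in H^1(\bR^d)$, and (i) follows after normalization.

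For any other real solution, with variables $\widetilde P,\widetilde\vartheta$, we again have $\widetilde\vartheta'=1+O(1/r)$. For $r\ge2r_0$,
$$r\widetilde P'/\widetilde P\le\frac{1+2\gamma}{2}\big(\sin^22\vartheta+\sin^22\widetilde\vartheta\big)-(d-1)\sin^2\widetilde\vartheta .$$
Averaging each term gives $\log\widetilde P\le(1+\gamma-d/2)\log r+O(1)$. This proves (ii). $\Box$

\medskip
The last lemma says that the response at the origin to a forcing of frequency $1$ and duration $T$ is governed by $\phi$. Fix $\chi\in C_0^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$, and let
$$\Psi_T(v)=\int_0^1\chi(s)\sin(Ts)\,\frac{\sin(Tsv)}{v}\,ds .$$

\begin{lemma}\label{response}
We have $\Psi_T(1)\to1/2$ as $T\to\infty$. For all $T\ge1$ and $h\in L^2(\bR^d)$,
$$\big|\Psi_T(\sqrt{\cL_*})h(0)-\Psi_T(1)\phi(0)\langle h,\phi\rangle\big|\le CT^{-\gamma}\|h\|_2 .$$
\end{lemma}

\noindent{\bf Proof:} Let $Z_0(v)=\int\chi(s)\cos(sv)ds$, which is a Schwartz function. Then
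$$\Psi_T(v)=\frac{Z_0(T(1-v))-Z_0(T(1+v))}{2v}.$$
This gives the limit of $\Psi_T(1)$. It also shows that
\begin{equation}\label{window}
|\Psi_T(v)|\le C_n(1+T|v-1|)^{-n}\quad\mbox{for all }v\ge0\mbox{ and all }n,
\end{equation}
where for $v\le1/2$ we use the mean value theorem.

Replacing $h$ by its spherical mean, we may assume that it is radial. Let
$$v=\Psi_T(\sqrt{\cL_*})h,\qquad F=(\cL_*-1)v .$$
These are smooth radial functions, with $\langle v,\phi\rangle=\Psi_T(1)\langle h,\phi\rangle$ and $\langle F,\phi\rangle=0$. Write $\|\cdot\|_*=\|\cdot\|_2+\|\cdot\|_\infty$. Since $\|g\|_*\le C\|(1+\cL_*)^dg\|_2$, (\ref{window}) gives
\begin{equation}\label{vF}
\|v\|_*+T\|F\|_*\le C\|h\|_2 .
\end{equation}

Let $\widetilde\phi$ be a second radial solution, normalized by $r^{d-1}a(\phi\widetilde\phi'-\phi'\widetilde\phi)=1$. Since $a=1$ near the origin, $r^{d-1}\widetilde\phi\to0$ as $r\to0$, and so $r^{d-1}\widetilde\phi'\to1/\phi(0)$. We have $v=z_1\phi+z_2\widetilde\phi$, where
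$$z_1=r^{d-1}a(v\widetilde\phi'-v'\widetilde\phi),\qquad z_2=r^{d-1}a(\phi v'-\phi'v).$$
These functions satisfy
$$z_1'=r^{d-1}\widetilde\phi F,\quad z_1(0)=v(0)/\phi(0),\qquad z_2'=-r^{d-1}\phi F,\quad z_2(0)=0 .$$
Because $\langle F,\phi\rangle=0$, we can write $z_2(r)=\int_r^\infty\phi F\,s^{d-1}ds$. By Lemma \ref{reson} and the Cauchy--Schwarz inequality,
$$|z_1(r)-z_1(0)|\le C(1+r)^{1+\gamma}\|F\|_*,\qquad|z_2(r)|\le C(1+r)^{-\gamma}\|F\|_* .$$
Also, $r^{d-1}\phi^2\le C(1+r)^{-1-2\gamma}$ and $r^{d-1}|\phi\widetilde\phi|\le C$. Therefore
$$\int_{|y|\le T}|v-z_1(0)\phi|\,|\phi|\,dy\le C\|F\|_*\int_0^T(1+r)^{-\gamma}dr\le CT^{1-\gamma}\|F\|_* .$$
On the complement, $\|\phi1_{\{|y|>T\}}\|_2\le CT^{-\gamma}$, so that
$$\int_{|y|>T}|v-z_1(0)\phi|\,|\phi|\,dy\le CT^{-\gamma}\|v\|_* .$$
Adding these bounds and using (\ref{vF}), we get $|\langle v,\phi\rangle-v(0)/\phi(0)|\le CT^{-\gamma}\|h\|_2$. This is the desired estimate. $\Box$

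\end{document}
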